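\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,esint,enumitem}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm,includeheadfoot]{geometry}
\usepackage{hyperref}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\calbf}[1]{\bm{\mathcal{#1}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Critical double phase equations in $\RN$]{On the classification of positive solutions to critical double phase equations in $\RN$}
\author{Claude}
\date{Autonomous unpublished manuscript}

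\begin{abstract}
We classify the positive entire solutions of critical quasilinear equations whose operator need not be homogeneous. For $-\dv(g(|\nabla u|)\nabla u/|\nabla u|)=f(u)$, with $g$ in Lieberman's class and $f>0$, we assume only the non-strict Pohozaev inequalities $pG(t)\le tg(t)$ and $tf(t)\le p^*F(t)$. We prove that every positive solution is an Aubin--Talenti bubble, and that $g$ and $f$ are pure powers on the values it uses. No boundedness, decay or finiteness of energy is required. In particular, the critical double phase equation $-\Delta_pu-\Delta_qu=u^{p^*-1}$ has no positive solution when $1<p<N$ and $q>p$. As an application, we find the concentration points and the limiting profiles of solutions to a class of critical double phase equations with variable exponents, without any bound on the energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$. We study the objects that appear when concentration takes place in a critical equation driven by the double phase operator
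\begin{equation}\label{oper}
\dv\mathcal A(x,\nabla u),\qquad \mathcal A(x,\xi):=|\xi|^{p(x)-2}\xi+a(x)|\xi|^{q(x)-2}\xi ,
\end{equation}
where $a\ge0$ and $1<p<q<N$ are Lipschitz functions.

This operator comes from Zhikov's models of composite materials \cite{Zhikov}. Its critical growth is described by the function $t^{p^*(x)}+a(x)^{q^*(x)/q(x)}t^{q^*(x)}$, where $p^*:=Np/(N-p)$; see \cite{CD,HW}. Ha and Ho \cite{HH} proved the corresponding embedding on unbounded domains, together with concentration-compactness principles, and solved critical equations in $\RN$ in which the critical term carries a small factor. Compactness thresholds are also the subject of \cite{CP,PW}. These works treat sequences of bounded energy, and they restrict the energy level so that concentration does not occur. To describe a solution that does concentrate, one has to know the entire solutions of the limit equations. Near a zero of $a$ both phases can survive the rescaling, and the basic limit equation is
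\begin{equation}\label{model}
-\Delta_pu-a\Delta_qu=u^{p^*-1},\qquad u>0\quad\text{in }\RN,
\end{equation}
with constant exponents and a constant $a\ge0$.

For $a=0$ this problem has a long history. The subcritical Liouville theorem is due to Gidas and Spruck \cite{GS} for $p=2$, and to Serrin and Zou \cite{SZ} for general $p$. At the critical exponent, Caffarelli, Gidas and Spruck \cite{CGS} showed for $p=2$ that the solutions are the Aubin--Talenti functions. Li and Zhang \cite{LZ} extended this to nonlinearities for which $f(t)/t^{2^*-1}$ is nonincreasing. For $p\ne2$ the classification was first obtained for finite energy \cite{DMMS,Sciunzi,Vetois}, and then without that assumption for restricted ranges of $p$, see \cite{CMR,Ou}. Zhang \cite{Zhang} recently settled the whole range $1<p<N$. He allows $f(t)=t^{p^*-1}h(t)$ with $h$ nonincreasing and bounded between positive constants. For the Laplacian, hypotheses on $f$ of integral type are studied in \cite{QS} and, at the critical threshold, in \cite{Dich}; we claim no novelty for that operator.

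Much less is known for $a>0$. Zhou and Zhu \cite{ZZ} excluded positive solutions when the right-hand side of \eqref{model} is replaced by $u^{r-1}$ with $q<r<p^*$. Their vector field argument needs the strict inequality $r<p^*$. To our knowledge the critical equation \eqref{model} has remained open. It has no scale invariance and no Kelvin transform.

\vskip5pt
Our first aim is to solve this problem for a general class of operators. We consider
\begin{equation}\label{eq}
-\dv\Big(g(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)=f(u),\qquad u>0\quad\text{in }\RN,
\end{equation}
and denote by $G$ and $F$ the primitives of $g$ and $f$ that vanish at $0$. The integrand in the Pohozaev identity is nonnegative if
\begin{equation}\label{signs}
pG(t)\le tg(t)\qquad\text{and}\qquad tf(t)\le p^*F(t).
\end{equation}
Theorem~\ref{T.main} states that, under \eqref{signs}, every solution is an Aubin--Talenti function, and equality holds in \eqref{signs} along it. The point is that the inequalities may be equalities, or asymptotically equalities, on arbitrary ranges of $t$. The theorem covers \eqref{model} for all $q>p$, and it contains the classifications of \cite{CGS,LZ,Zhang}, none of which is used in the proof.

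The proof has two parts. We first attach to a solution a nonnegative measure $D$, which records the failure of equality in \eqref{signs} and the failure of symmetry of the level sets. Running minima along lines are supersolutions, and testing them bounds $D$ by an energy in which high levels carry a small weight. In the critical case this is not enough, because a bubble has energy but no defect, so a solution could consist of a great many near-bubbles. The second part excludes this. We show that two well separated peaks always force a definite amount of defect nearby. Counting peaks then bounds the energy at each level by $D$, with a logarithmic loss that the weight absorbs. Hence $D$ is finite, and a blow-down shows that it vanishes.

Several ingredients have precedents. The deformation of level sets along lines, and the reflection law that expresses its equality case, come from Brock's continuous Steiner symmetrization \cite{Brock}. Yang \cite{Yang} used a localized form of that symmetrization for singular solutions of the critical $p$-Laplace equation. The idea of localizing a Pohozaev identity by cutting superlevel sets into intervals and averaging over directions appears, for Newtonian potentials, in the proof of the subcritical H\'enon--Lane--Emden conjecture \cite{OpenAI}. Reading the sign of a Pohozaev constant from the regular part of a pole is Schoen's device; see \cite{Li}, and \cite{QZ,Zhang} for the $p$-Laplacian. Peaks are selected by the doubling argument of \cite{PQS}.

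\vskip5pt
Our second aim is to return to the operator \eqref{oper}. Theorem~\ref{T.exist} shows that $-\Delta_pu-a\Delta_qu=u^{r-1}$, with $a>0$, has a positive entire solution exactly when $r>p^*$. Theorem~\ref{T.conc} is a pointwise counterpart of the concentration-compactness principle of \cite{HH} for solutions of arbitrary energy. It locates the concentration points and shows that the profile is a bubble of a single phase. One case is not classified here, namely that in which both critical powers act at a zero of $a$. Theorem~\ref{T.exist}(ii) shows that the limit equation can then have solutions which are not bubbles.

\vskip5pt
Section~\ref{Pre} collects the basic estimates and introduces an intrinsic length scale and the measure $D$. Section~\ref{Class} contains the classification. The applications are given in Section~\ref{Appl}.

\vskip5pt
\noindent\textbf{Notation.}
\begin{itemize}[label={\tiny\raisebox{0.8ex}{\textbullet}}]
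\item $\alpha:=\frac{N-p}{p-1}$ and $\beta:=\frac{N-p}{p}$, so that $\beta p^*=N$ and $\beta(p^*-p)=p$.
\item A \emph{$p$-bubble} is a function $M\big(1+b|x-z|^{p/(p-1)}\big)^{-\beta}$ with $M,b>0$ and $z\in\RN$.
\item $B_r(x)$ is the open ball, $B_r:=B_r(0)$, $|E|$ is the Lebesgue measure of $E$, and $\fint$ is an average.
\item $\Phi(\xi):=G(|\xi|)$ and $A(\xi):=\nabla\Phi(\xi)=g(|\xi|)\xi/|\xi|$.
\item $C$ and $c$ are positive constants that may change from line to line. They never depend on the points, radii or levels under consideration, nor on the index of a sequence. We write $X\approx Y$ for $cX\le Y\le CX$.
\end{itemize}

\section{Entire solutions and their intrinsic scale}\label{Pre}

In this section and the next we work under the following assumptions.
\begin{enumerate}
\item[$(\calbf G)$] $1<p<N$, the function $g\in C([0,\infty))\cap C^1((0,\infty))$ is positive on $(0,\infty)$, and there are constants $0<g_0\le g_1$ such that
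\[
g_0\le \frac{tg'(t)}{g(t)}\le g_1\quad\text{and}\quad pG(t)\le tg(t)\qquad\text{for }t>0 .
\]
\item[$(\calbf F)$] $f\in C((0,\infty))$ is positive and integrable near $0$, and $tf(t)\le p^*F(t)$ for $t>0$.
\end{enumerate}
For $k\ge1$ they give
\begin{equation}\label{doubling}
k^{g_0}\le\frac{g(kt)}{g(t)}\le k^{g_1},\qquad k^p\le\frac{G(kt)}{G(t)}\le k^{1+g_1},\qquad \frac{F(kt)}{F(t)}\le k^{p^*}.
\end{equation}
Moreover $sg(t)\le C(G(s)+G(t))$. The function $\Phi$ is strictly convex, so the weak comparison principle holds for $\dv A(\nabla\cdot)$.

A \emph{solution} of \eqref{eq} is a positive function $u\in C^1(\RN)$ that satisfies the equation in the sense of distributions. By \cite{Lieberman}, a weak solution in the local Orlicz--Sobolev space is of class $C^1$ as soon as $u$ and $f(u)$ are locally bounded. Until the end of Section~\ref{Class}, $u$ is a fixed solution.

\subsection{Regularity and the Pohozaev identity}

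\begin{proposition}[\cite{Lieberman}]\label{P.reg}
There are $\kappa>0$ and $\vartheta\in(0,1)$ for which the following statements hold for bounded weak solutions and supersolutions. The constants depend only on $N,g_0,g_1$ and, where it occurs, on $M$.
\begin{enumerate}
\item[(i)] If $v\ge0$ and $-\dv A(\nabla v)\ge0$ in $B_{4R}$, then $\fint_{B_R}v^\kappa\le C(\inf_{B_R}v)^\kappa$.
\item[(ii)] If $v\ge0$ and $0\le-\dv A(\nabla v)\le Mg(v/R)/R$ in $B_{4R}$, then $\sup_{B_R}v\le C\inf_{B_R}v$.
\item[(iii)] If $M^{-1}\le g(1)\le M$ and $|v|+|\dv A(\nabla v)|\le M$ in $B_2$, then $\|v\|_{C^{1,\vartheta}(B_1)}\le C$.
\end{enumerate}
\end{proposition}

Put
\[
\Pi:=\frac Np\Big(|\nabla u|g(|\nabla u|)-pG(|\nabla u|)\Big)+\beta\Big(p^*F(u)-uf(u)\Big)\ge0 .
\]
Given a centre $x_0$, let $\nu$ be the outer normal of $\partial B_r(x_0)$, and define
\begin{gather*}
I(r):=-r^{N-1}\fint_{\partial B_r(x_0)}A(\nabla u)\cdot\nu,\\
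P(r):=r^N\fint_{\partial B_r(x_0)}\Big[\Big(\partial_\nu u+\frac{\beta u}r\Big)A(\nabla u)\cdot\nu-\Phi(\nabla u)+F(u)\Big].
\end{gather*}
The Pucci--Serrin identity is valid for $C^1$ weak solutions when the Lagrangian is $C^1$ and strictly convex in the gradient \cite{DMS}. Together with the equation, it yields
\begin{equation}\label{Poho}
I(r)=\frac1{|\Sph|}\int_{B_r(x_0)}f(u)\diff x,\qquad P(r)=\frac1{|\Sph|}\int_{B_r(x_0)}\Pi\diff x .
\end{equation}
In particular, $I$ and $P$ are nonnegative and nondecreasing.

\subsection{The length attached to a level}

\begin{lemma}\label{L.min}
Let $\mathcal K$ be a compact set of rigid motions of $\RN$. Then $v(x):=\min_{\sigma\in\mathcal K}u(\sigma x)$ is locally Lipschitz, and $-\dv A(\nabla v)\ge f(v)$ weakly.
\end{lemma}

\begin{proof}
Let $v_1,v_2$ be positive, locally Lipschitz supersolutions, let $\zeta\ge0$ be a test function, and set $\theta:=\min\{1,(v_1-v_2)_+/\eps\}$. Test the inequality for $v_1$ with $(1-\theta)\zeta$ and the one for $v_2$ with $\theta\zeta$, and add. The term containing $\nabla\theta$ is nonpositive because $A$ is monotone. Letting $\eps\to0$, we see that $\min\{v_1,v_2\}$ is a supersolution. This proves the lemma for finite $\mathcal K$.

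In general, minima $v_n$ over finite subsets of $\mathcal K$ converge to $v$ locally uniformly, with locally uniform Lipschitz bounds. Let $\eps_n:=\max_{\spp\zeta}|v_n-v|$. Testing with $(v-v_n+\eps_n)\zeta$ gives
\[
\int\zeta\big(A(\nabla v_n)-A(\nabla v)\big)\cdot\nabla(v_n-v)\diff x\le o(1).
\]
So $\nabla v_n\to\nabla v$ locally in measure, and the inequality passes to the limit.
\end{proof}

For $I>0$ let
\[
\Gamma_I(r):=\int_r^\infty g^{-1}(Is^{1-N})\diff s .
\]
When it is finite, $\Gamma_I(|x|)$ solves $\dv A(\nabla\Gamma_I)=0$ away from the origin and has flux $I$.

\begin{lemma}\label{L.rad}
Fix $x_0$, and let $m(r):=\min_{\partial B_r(x_0)}u=\min_{\overline B_r(x_0)}u$. Then $J(r):=r^{N-1}g(|m'(r)|)$ has a nondecreasing representative, and
\[
m(r)\ge\Gamma_{J(r)}(r),\qquad \lim_{r\to\infty}m(r)=0,\qquad F(m(r))\le CG\big(m(r)/r\big).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{L.min}, applied to the rotations about $x_0$, gives $J'\ge r^{N-1}f(m)$ in the sense of distributions. Hence $J$ is nondecreasing, and
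\[
m(r)\ge\Gamma_{J(r)}(r)\ge cr\,g^{-1}\big(r^{1-N}J(r)\big).
\]
Thus $|m'|\le Cm/r$ and $J\le Cr^{N-1}g(m/r)$. If $m$ had a positive limit, we would get $J\ge cr^N$, which contradicts this bound. Finally,
\[
F(m(r))-F(m(2r))\le C\frac{m(r)}r\,r^{1-N}J(2r)\le CG\big(m(r)/r\big).
\]
We apply this at the radii $2^jr$ and sum over $j\ge0$, using \eqref{doubling}.
\end{proof}

Set $\gamma:=\kappa/N$ and
\[
\lambda_0(t):=\frac t{G^{-1}(F(t))},\qquad \lambda(t):=\inf_{0<\theta\le1}\theta^\gamma\lambda_0(\theta t),\qquad \E(t):=\lambda(t)^NG\Big(\frac t{\lambda(t)}\Big).
\]
One may think of $\lambda(t)$ and $\E(t)$ as the width and the energy of a bump of height $t$.

\begin{lemma}\label{L.scale}
The function $\lambda$ is a decreasing bijection of $(0,\infty)$. Denote its inverse by $R\mapsto t_R$.
\begin{enumerate}
\item[(i)] $F(t)\le G(t/\lambda(t))$, and $k^{-1/\beta}\lambda(t)\le\lambda(kt)\le k^{-\gamma}\lambda(t)$ for $k\ge1$.
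\item[(ii)] If $u\ge t$ on a ball of radius $R$, then $R\le C\lambda(t)$. For all $x$, $R$ and $t$,
\[
|\{u\ge t\}\cap B_R(x)|\le C(t_R/t)^{\gamma N}R^N .
\]
\item[(iii)] $\E$ is nondecreasing, and there is $k_0>0$ such that $\E(t_r)\le(R/r)^{k_0}\E(t_R)$ for $r\le R$.
\item[(iv)] $\int_{B_R(x)\cap\{u\le t\}}G(|\nabla u|)\le CR^NG(t/R)$ for all $x$, $R$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda\le\lambda_0$, and $t^\gamma\lambda(t)=\inf_{s\le t}s^\gamma\lambda_0(s)$ is nonincreasing. By \eqref{doubling}, $\lambda_0(kt)\ge k^{1-p^*/p}\lambda_0(t)=k^{-1/\beta}\lambda_0(t)$. This proves (i).

Suppose that $u\ge t$ on $B_R(x_0)$, and let $0<\theta\le1$. By Lemma~\ref{L.rad} there is $R'\ge R$ with $m(R')=\theta t$, and $R'\le C\lambda_0(\theta t)$. Proposition~\ref{P.reg}(i) gives $R\le C\theta^\gamma R'$. Hence $R\le C\lambda(t)$. In particular $\lambda$ is positive somewhere, so by (i) it is a decreasing bijection. It also follows that $\inf_{B_R(x)}u\le Ct_R$, and Proposition~\ref{P.reg}(i) completes the proof of (ii).

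For $k\ge1$ write $\lambda(kt)=\lambda(t)/j$, where $1\le j\le k^{1/\beta}$. Then $\E(kt)\ge j^{-N}(kj)^p\E(t)\ge\E(t)$. The second part of (iii) follows from $\E(t_r)=r^NG(t_r/r)$ and $t_r\le(R/r)^{1/\gamma}t_R$.

Assertion (iv) is the Caccioppoli inequality obtained by testing $-\dv A(\nabla u)\ge0$ with $(t-u)_+\zeta^{1+g_1}$, where $\zeta$ is a cut-off function between $B_R(x)$ and $B_{2R}(x)$.
\end{proof}

\subsection{The defect measure, rescalings and peaks}

Let $e\in\Sph$. A \emph{chord} of $u$ in the direction $e$ is a segment $[x,x^*]$, with $x^*=x+\ell e$ and $\ell>0$, such that
\[
u(x^*)=u(x),\qquad u>u(x)\ \text{ on }(x,x^*),\qquad \partial_eu(x)>0>\partial_eu(x^*).
\]
Chords are stable under small changes of $x$ and $e$, and under $C^1$-small changes of $u$. Let
\[
\mathcal R_e\zeta:=\zeta-2(\zeta\cdot e)e,\qquad Q(\zeta,\xi):=\Phi(\zeta)-\Phi(\xi)-A(\xi)\cdot(\zeta-\xi).
\]
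Then $Q\ge0$, with equality only when $\zeta=\xi$. If $x$ is the initial point of a chord in the direction $e$, put
\[
S(x,e):=\min\big\{Q(\mathcal R_e\nabla u(x),\nabla u(x^*)),\ \Phi(\nabla u(x))\big\}.
\]
Otherwise put $S(x,e):=0$. The \emph{defect} of $u$ is the locally finite measure
\[
D(E):=\int_E\Big[\Pi(x)+\fint_{\Sph}S(x,e)\diff e\Big]\diff x .
\]

Given $x_0\in\RN$ and $t,r,\Lambda>0$, the function $\tilde u(x):=u(x_0+rx)/t$ solves the equation associated with
\begin{equation}\label{rescale}
\tilde G(s):=G(ts/r)/\Lambda,\qquad \tilde F(s):=F(ts)/\Lambda .
\end{equation}
Conditions $(\calbf G)$ and $(\calbf F)$ hold with the same constants. Moreover $\tilde\lambda(s)=\lambda(ts)/r$, while $\E$, $P$ and $D$ are divided by $r^N\Lambda$. So the estimates proved for $u$ hold for $\tilde u$ with unchanged constants.

If $r=\lambda(t)$ and $\Lambda=G(t/r)$, we call $\tilde u$ a \emph{normalized rescaling at level $t$}. In this case $\tilde G(1)=\tilde\lambda(1)=\tilde\E(1)=1$. By $(\calbf F)$ and Lemma~\ref{L.scale}(i), $\tilde f$ is then bounded on each interval $(0,M]$, uniformly in $t$. Objects attached to a rescaling $u_k$ carry the index $k$.

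For $L\ge1$, a point $b$ is an \emph{$L$-peak} if $u\le2u(b)$ in $B_{L\lambda(u(b))}(b)$.

\begin{lemma}\label{L.peak}
Let $C_1:=(1-2^{-\gamma})^{-1}$.
\begin{enumerate}
\item[(i)] For each $x$ there is an $L$-peak $b$ with $u(b)\ge u(x)$ and $|b-x|\le C_1L\lambda(u(x))$.
\item[(ii)] There is $c_*>0$ such that $u\ge u(b)/2$ in $B_{c_*\lambda(u(b))}(b)$ for every $1$-peak $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ is not an $L$-peak, move to a point of $B_{L\lambda(u(x))}(x)$ where $u>2u(x)$, and repeat. By Lemma~\ref{L.scale}(i) the total displacement is at most $C_1L\lambda(u(x))$. The process stops because $u$ is locally bounded. For (ii), apply Proposition~\ref{P.reg}(iii) to the normalized rescaling at level $u(b)$ centred at $b$.
\end{proof}

\section{The classification theorem}\label{Class}

\subsection{Statement of the classification theorem}

\begin{theorem}\label{T.main}
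Let $(\calbf G)$ and $(\calbf F)$ hold, and let $u$ be a solution of \eqref{eq}. Then $u$ is a $p$-bubble. Moreover, there are constants $c_g,c_f>0$ such that
\[
g(t)=c_gt^{p-1}\quad\text{for }0\le t\le\max|\nabla u|,\qquad f(t)=c_ft^{p^*-1}\quad\text{for }0<t\le\max u .
\]
\end{theorem}

\begin{remark}\rm
Every $p$-bubble solves $-\Delta_pU=cU^{p^*-1}$ for some $c>0$. For given $c$ there are bubbles with arbitrarily small height and gradient. Hence, under $(\calbf G)$ and $(\calbf F)$, equation \eqref{eq} is solvable if and only if $g(t)/t^{p-1}$ and $f(t)/t^{p^*-1}$ are constant near $0$. Note also that the inequality in $(\calbf F)$ holds whenever $f(t)/t^{p^*-1}$ is nonincreasing.
\end{remark}

\subsection{Proof of the classification theorem}

We need five auxiliary results. The first is a local Pohozaev inequality in which the energy at a high level $t$ enters the error with a small weight.

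\begin{lemma}\label{L.chord}
Let $0<\tau\le1$ and $B':=B_{(1+\tau)R}(x_0)$. Let $T$ be the maximum of $u$ on $\overline{B'}\setminus B_R(x_0)$, and put $\omega(t):=\min\{1,(t_R/t)^\gamma\}$. Then, with $C$ depending on $\tau$,
\begin{equation}\label{chord}
\begin{split}
D(B_R(x_0))\le{}& C\int_{B'\cap\{u\le T\}}\Big[\omega(u)G(|\nabla u|)+\frac uRg(|\nabla u|)\Big]\diff x\\
&+C\int_0^T\omega(t)f(t)\,|\{u\ge t\}\cap B'|\diff t .
\end{split}
\end{equation}
For each $t>0$, the levels not exceeding $t$ contribute at most
\begin{equation}\label{crude}
CR^N\big(G(t/R)+F(t)\big)
\end{equation}
to the right-hand side.
\end{lemma}

\begin{proof}
The last assertion follows from Lemma~\ref{L.scale}(iv). Take $x_0=0$. Choose smooth, radially nonincreasing functions $\eta,\psi:\RN\to[0,1]$, supported in $B'$, such that
\[
\eta=1\text{ on }B_R,\qquad\psi=1\text{ on }\spp\eta,\qquad|\nabla\eta|+|\nabla\psi|\le C/R .
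\]
Let $x\in B'$ and $t\le u(x)$. If $t\le T$, let $\ell_t(x,e)$ be the length of the longest segment in $\{u\ge t\}\cap\overline{B'}$ that issues from $x$ in the direction $e$. If $t>T$, put $\ell_t(x,e):=0$. We abbreviate $\ell(x,e):=\ell_{u(x)}(x,e)$. Polar coordinates, H\"older's inequality and Lemma~\ref{L.scale}(ii) give
\begin{equation}\label{avg}
\fint_{\Sph}\ell_t(x,e)\diff e\le C|\{u\ge t\}\cap B'|^{1/N}\le CR\,\omega(t).
\end{equation}
A segment on which $u>T$ misses the supports of $\nabla\eta$ and $\nabla\psi$. Therefore, in all cases:
\begin{equation}\label{var}
\begin{gathered}
\text{along a segment in $\{u\ge t\}$ issuing from $x$ in the direction $e$,}\\
\text{the variations of $\eta$ and $\psi$ are at most $C\ell_t(x,e)/R$.}
\end{gathered}
\end{equation}
Fix $e$ and use coordinates $(s,y)\in\R\times\R^{N-1}$ in which $e=(1,0)$. The subscript $1$ denotes the component along $e$.

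\medskip
\textbf{Step 1:} \textit{An inequality on each hyperplane.} Fix $z\in\R$ and define
\[
v(s,y):=\min_{z\le s'\le s}u(s',y)\quad(s\ge z),\qquad v(s,y):=u(z,y)\quad(s\le z).
\]
This function is locally Lipschitz and nonincreasing in $s$. Consider the open set $O:=\{(s,y):v(s,y)<u(z,y)\}$. Near a point $(s_0,y_0)\in O$ the minimum is not attained close to $s'=z$, so there $v(s,y)=\min_{0\le\sigma\le s_0-z}u(s-\sigma,y)$. By Lemma~\ref{L.min}, $v$ is a supersolution in $O$.

For $h>0$ let $v_h(s,y):=v(s-h,y)$, and let $\chi(s,y):=\eta(z,y)\psi(s,y)$. The function $\varphi:=\chi(v_h-v)$ is nonnegative, Lipschitz and compactly supported, and it vanishes outside $O$. It is an admissible test function, as one sees by using $(\varphi-\eps)_+$ first. Thus
\begin{equation}\label{test}
\int f(v)\chi(v_h-v)\le\int_{\{s>z\}}\chi\big[\Phi(\nabla v_h)-\Phi(\nabla v)-Q(\nabla v_h,\nabla v)\big]+\int(v_h-v)A(\nabla v)\cdot\nabla\chi .
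\end{equation}
Write $x=(z,y)$, $\zeta=\nabla u(x)$ and $\zeta'=\zeta-\zeta_1e$. If $\eta(x)>0$, then $\psi(x)=1$, so $\chi$ is nonincreasing in $s$ for $s\ge z$. A change of variables gives
\[
\int_{\{s>z\}}\chi\big[\Phi(\nabla v_h)-\Phi(\nabla v)\big]\le h\int\eta(x)\Phi(\zeta')\diff y .
\]

Let $Y_z$ be the set of those $y$ for which either $\zeta_1<0$, or $x$ is the initial point of a chord in the direction $e$. In the first case put $x^*:=x$. In both cases write $x^*=(b,y)$ and $\xi=\nabla u(x^*)$. For $b<s<b+h$ we have $v_h(s,y)=u(z,y)$. If $h$ is small, depending on $y$, we also have $v(s,y)=u(s,y)$ there. Lipschitz functions have equal gradients almost everywhere on the set where they agree. So Fatou's lemma, along a sequence $h\to0$, yields
\[
\liminf_{h\to0}\frac1h\int_{\{s>z\}}\chi\,Q(\nabla v_h,\nabla v)\ge\int_{Y_z}\eta(x)\psi(x^*)Q(\zeta',\xi)\diff y .
\]
Divide \eqref{test} by $h$. The left-hand side tends to
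\[
-\int\chi\,\partial_sF(v)=\int\eta(x)F(u(x))\diff y+\int_{\{s>z\}}F(v)\,\partial_s\chi .
\]
We conclude that
\begin{equation}\label{plane}
\int\eta(x)\Big[F(u(x))-\Phi(\zeta')+1_{Y_z}\psi(x^*)Q(\zeta',\xi)\Big]\diff y\le\mathrm{Err}(z),
\end{equation}
where
\[
\mathrm{Err}(z):=\int_{\{s>z\}}\Big[F(v)|\partial_s\chi|+|\partial_sv|\,|A(\nabla v)|\,|\nabla\chi|\Big].
\]

\medskip
\textbf{Step 2:} \textit{Integration in $z$.} We have $\Phi(\zeta')\le\Phi(\zeta)$ and
\[
\Phi(\zeta')-Q(\zeta',\xi)=\Phi(\xi)+A(\xi)\cdot(\zeta'-\xi).
\]
If $\zeta_1<0$, the last expression equals $\Phi(\zeta)-A_1(\zeta)\zeta_1$. If $x$ starts a chord, then $\zeta'=\mathcal R_e\zeta+\zeta_1e$ and $A_1(\xi)<0$, so it equals
\[
\Phi(\zeta)-Q(\mathcal R_e\zeta,\xi)-|A_1(\xi)|\zeta_1 .
\]
Let $\mathcal L$ be the set of initial points of chords in the direction $e$. Integrating \eqref{plane}, we get
\begin{multline}\label{space}
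\int\eta\big[F(u)-\Phi(\nabla u)\big]\diff x+\int_{\{\partial_eu<0\}}\eta\,A_1(\nabla u)\,\partial_eu\diff x\\
+\int_{\mathcal L}\eta(x)\psi(x^*)\big[|A_1(\xi)|\zeta_1+Q(\mathcal R_e\zeta,\xi)\big]\diff x\le\int\mathrm{Err}(z)\diff z .
\end{multline}

On each line, $x\mapsto x^*$ is a diffeomorphism from the initial points of chords onto their end points, and $\zeta_1|\diff z|=|\xi_1||\diff b|$. Now let $\partial_eu(x)<0$. By Sard's theorem in one variable, for almost every such $x$ one of two things happens. Either $x$ is the end point of a chord $[x_*,x]$, or $u>u(x)$ on the whole backward ray. In the second case put $\eta(x_*):=0$. By the change of variables and \eqref{var},
\begin{align*}
\int_{\mathcal L}\eta(x)\psi(x^*)|A_1(\xi)|\zeta_1\diff x&=\int_{\{\partial_eu<0\}}\eta(x_*)\psi(x)A_1(\nabla u)\,\partial_eu\diff x\\
&\ge\int_{\{\partial_eu<0\}}\eta\,A_1(\nabla u)\,\partial_eu\diff x-\frac CR\int_{B'}\ell(x,-e)\,G(|\nabla u|)\diff x .
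\end{align*}
Again by \eqref{var}, for $x\in\mathcal L\cap\spp\eta$ we have
\[
S(x,e)\le\psi(x^*)Q(\mathcal R_e\zeta,\xi)+(1-\psi(x^*))\Phi(\zeta)\le\psi(x^*)Q(\mathcal R_e\zeta,\xi)+\frac CR\ell(x,e)\,G(|\nabla u(x)|).
\]

It remains to estimate the error. For its first term we write $F(v)=\int_0^vf(t)\diff t$ and use \eqref{var}. For the second, note that $\partial_sv=0$ almost everywhere on $\{v<u\}$, and $\nabla v=\nabla u$ almost everywhere on $\{v=u\}$. Suppose that $v=u$ and $\nabla\chi\ne0$ at $(s,y)$. Then the segment from $(z,y)$ to $(s,y)$ lies in $B'\cap\{u\ge u(s,y)\}$, and one of its ends lies outside $B_R$. For fixed $(s,y)$, the set of such $z$ therefore has measure at most $\ell((s,y),-e)$. Hence
\[
\int\mathrm{Err}(z)\diff z\le\frac CR\int_{B'}\Big[\int_0^{u(x)}f(t)\ell_t(x,e)\diff t+\ell(x,-e)\,G(|\nabla u|)\Big]\diff x .
\]

\medskip
\textbf{Step 3:} \textit{Averaging over directions.} The average over $e\in\Sph$ of $2\cdot1_{\{\partial_eu<0\}}A_1(\nabla u)\partial_eu$ equals $|\nabla u|g(|\nabla u|)/N$. By Step 2 and \eqref{avg}, the quantity
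\[
\int\eta\Big[NF(u)-NG(|\nabla u|)+|\nabla u|g(|\nabla u|)+N\fint_{\Sph}S(x,e)\diff e\Big]\diff x
\]
is bounded by the right-hand side of \eqref{chord}. Testing \eqref{eq} with $\beta\eta u$ gives
\[
\beta\int\eta\big[|\nabla u|g(|\nabla u|)-uf(u)\big]\diff x\le\frac CR\int_{B'\cap\{u\le T\}}u\,g(|\nabla u|)\diff x .
\]
Since $1+\beta=N/p$, adding the two inequalities proves \eqref{chord}.
\end{proof}

Next we describe the limits of rescalings whose defect disappears.

\begin{lemma}\label{L.zero}
Let $\Sigma\subset\RN$ be closed and at most countable, and let $\Omega:=\RN\setminus\Sigma$. Let $u_k$ be normalized rescalings of $u$ that are locally uniformly bounded in $\Omega$, with $D_k\to0$ on compact subsets of $\Omega$. Then a subsequence converges in $C^1_\loc(\Omega)$ to a function $w\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] There are $z\in\RN$ and a nonincreasing function $W$ such that $w(x)=W(|x-z|)$ for large $|x|$, and $\liminf_{r\to\infty}r^\beta W(r)=0$.
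\item[(ii)] If $\Sigma=\emptyset$ and $w\not\equiv0$, then $w$ is a $p$-bubble. Moreover, $g_k(t)\to c_0t^{p-1}$ on the range of $|\nabla w|$, for some $c_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{P.reg}(iii) and \eqref{doubling}, we may assume that $u_k\to w$ in $C^1_\loc(\Omega)$ and that $g_k$ converges locally uniformly to a strictly increasing function $g_\infty$. The set $\Omega$ is connected, so by Proposition~\ref{P.reg}(i) either $w\equiv0$ or $w>0$. Assume that $w>0$. For $u_k$ we have $t_R\le R^{-\beta}$ when $R\ge1$. Hence Lemma~\ref{L.scale}(ii) gives
\begin{equation}\label{density}
|\{w>t\}\cap B_R|=o(R^N)\quad\text{as }R\to\infty,\text{ for each }t>0 .
\end{equation}
In particular, $w$ is not constant.

\medskip
\textbf{Step 1:} \textit{The limit equation.} Since $\Pi_k\to0$ in $L^1_\loc(\Omega)$, we have $tg_\infty(t)=pG_\infty(t)$ on the interval of values of $|\nabla w|$. So $g_\infty(t)=c_0t^{p-1}$ and $G_\infty(t)=c_0t^p/p$ on this interval, for some $c_0>0$. Also
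\[
\nabla\big(u_k^{-p^*}F_k(u_k)\big)=-u_k^{-p^*-1}\big(p^*F_k(u_k)-u_kf_k(u_k)\big)\nabla u_k
\]
is locally bounded and tends to $0$ in $L^1_\loc$. Along a subsequence, $F_k(u_k)\to c_0c_1w^{p^*}/p^*$ locally uniformly, for a constant $c_1\ge0$. Consequently $f_k(u_k)\to c_0c_1w^{p^*-1}$ in $L^1_\loc$, and
\begin{equation}\label{limit}
-\Delta_pw=c_1w^{p^*-1}\quad\text{in }\Omega .
\end{equation}
By elliptic regularity, $w$ is real analytic where $\nabla w\ne0$.

\medskip
\textbf{Step 2:} \textit{$w$ is radial on an open set.} Let $\nabla w(x)\ne0$. By \eqref{density}, almost every ray from $x$ avoids $\Sigma$ and contains a point other than $x$ at which $w\le w(x)$. Fubini's theorem and Sard's theorem on lines then show that $w$ has a chord $[x_0,y_0]$ contained in $\Omega$.

The pairs $(x,e)$ that start a chord of $w$ in $\Omega$ form an open set. On this set $S_k$ converges pointwise to the corresponding continuous expression for $w$ and $g_\infty$. By Fatou's lemma that expression vanishes identically. Hence
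\begin{equation}\label{reflect}
\nabla w(y)=\mathcal R_{(y-x)/|y-x|}\nabla w(x)
\end{equation}
whenever $x$ is near $x_0$, $y$ is near $y_0$ and $w(x)=w(y)$.

Fix such an $x$. The function $y\mapsto(y-x)\cdot\nabla w(x)/|y-x|^2$ is positive near $y_0$. Its gradient is $|y-x|^{-2}$ times the right-hand side of \eqref{reflect}. So it is constant on the piece of $\{w=w(x)\}$ near $y_0$. This piece therefore lies on a sphere, and $\nabla w$ points inwards. By \eqref{reflect}, $|\nabla w|$ is constant on it. Thus the level surfaces near $y_0$ are parallel, and the spheres have a common centre $z$. We have shown that $w=W(|x-z|)$ near $y_0$, with $W'<0$.

Continue $W$ as a solution of the radial form of \eqref{limit} to the maximal interval $(r_-,r_+)\subset(0,\infty)$ on which $W>0>W'$. The set $\{r_-<|x-z|<r_+\}\setminus\Sigma$ is connected. In it, consider the points near which $w=W(|\cdot-z|)$. They form an open subset. This subset is also relatively closed, because at a limit point $\nabla w\ne0$ and both functions are analytic nearby. So the two functions agree on the whole set.

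Since $w$ is positive and $C^1$ in $\Omega$, and $r^{N-1}|W'|^{p-1}$ is nondecreasing, we get $r_+=\infty$. If $\Sigma=\emptyset$, then
\[
|\Sph|\,r^{N-1}|W'(r)|^{p-1}=c_1\int_{B_r(z)}w^{p^*-1}\diff x ,
\]
which shows that $c_1>0$ and $r_-=0$.

\medskip
\textbf{Step 3:} \textit{The radial equation.} Put $\theta:=-rW'/W>0$ and $X:=c_1(r^\beta W)^{p^*-p}$. The equation reads
\[
r(\theta^{p-1})'=(p-1)\theta^p-(N-p)\theta^{p-1}+X .
\]
We pass to the limit in $P_k\ge0$ on the spheres centred at $z$ that miss $\Sigma$. By continuity,
\begin{equation}\label{Pradial}
(p-1)\theta^p-(N-p)\theta^{p-1}+\frac p{p^*}X\ge0\qquad\text{for }r>r_- .
\end{equation}
Hence $r(\theta^{p-1})'\ge(1-p/p^*)X$. If $c_1>0$ and $r^\beta W\ge c$ for large $r$, then $\theta\to\infty$. In that case $W$ decays faster than any power, a contradiction. If $c_1=0$, then $W$ is a multiple of $r^{-\alpha}$ by \eqref{density}, and $\alpha>\beta$. This proves (i).

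If $\Sigma=\emptyset$, then $P_k\to0$ by \eqref{Poho}, so equality holds in \eqref{Pradial}. It follows that $0<\theta<\alpha$. Eliminating $X$, we find $(p-1)r\theta'=p\theta(1-\theta/\alpha)$. Two integrations give $W=M(1+br^{p/(p-1)})^{-\beta}$.
\end{proof}

The next result is the main step in handling critical growth. Fix $K\ge2$ with $C_1K^{-\gamma}\le1/4$.

\begin{proposition}\label{P.two}
There is $L\ge1$ with the following property. Let $b$ and $y$ be $L$-peaks such that
\[
u(y)\le u(b)=:T,\qquad|b-y|\ge L\lambda(u(y)),\qquad u\le KT\ \text{ in }B_{|b-y|/4}(b).
\]
Then $D(B_{L\lambda(T)}(b))\ge\E(T)/L$.
\end{proposition}

\begin{proof}
Suppose that the statement fails for $L=k$, for every integer $k\ge1$. We pass to subsequences without further notice. Let $u_k$ be the normalized rescaling at the level and the position of the higher peak. Then $u_k(0)=1$, $u_k\le2$ in $B_k$, and $D_k(B_k)\le1/k$. By Lemma~\ref{L.zero}, $u_k$ converges in $C^1_\loc(\RN)$ to a $p$-bubble $U$. After a fixed translation, $U$ is centred at the origin.

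Let $y_k$ be the rescaled lower peak, and let $d_k\ge k$ be the rescaled distance between the two peaks. Then
\begin{equation}\label{config}
u_k\le K\text{ in }B_{d_k/5},\qquad|y_k|/d_k\to1,\qquad u_k(y_k)\le1,\qquad\lambda_k(u_k(y_k))\le d_k/k .
\end{equation}
The functions $I_k,P_k,m_k,J_k$ are taken about the origin, and $\Gamma_{k,I}$ is the function $\Gamma_I$ for $g_k$. Put
\[
I_0:=\lim_{r\to\infty}c_0r^{N-1}|U'(r)|^{p-1}\in(0,\infty).
\]
Given $I<I_0$, choose $R(I)$ so that the flux of $U$ exceeds $I$ at the radius $R(I)/2$. By $C^1$ convergence, $J_k(R(I))\ge I$ for large $k$. Lemma~\ref{L.rad} then gives, for large $k$,
\begin{equation}\label{lower}
m_k(r)\ge\Gamma_{k,I}(r)\qquad\text{for all }r\ge R(I).
\end{equation}

Since $N(\alpha/\beta-1)=N/(p-1)>\alpha$, we can fix $0<\eps<\alpha/2$ such that
\[
\mu:=N\Big(\frac{\alpha-\eps}\beta-1\Big)>\alpha+\eps .
\]
Fix $R_0$ so large that, for $|x|\ge R_0$, the flux of $U$ exceeds $I_0/2$ and $U$ satisfies the first inequality below with $\eps/2$ in place of $\eps$. Let $\rho_k\in[R_0,d_k/20]$ be the largest number such that
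\begin{equation}\label{neck}
\Big|\frac{|x|\nabla u_k(x)}{u_k(x)}+\frac{\alpha x}{|x|}\Big|\le\eps\quad\text{and}\quad I_k(|x|)\le2I_0\qquad\text{for }R_0\le|x|\le\rho_k .
\end{equation}
Then $\rho_k\to\infty$. For $R_0\le r\le r'\le\rho_k$, condition \eqref{neck} implies that $u_k\approx m_k(r)\approx r|\nabla u_k|$ on $\partial B_r$, and that
\begin{equation}\label{neck2}
(r/r')^{\alpha+\eps}\le\frac{m_k(r')}{m_k(r)}\le(r/r')^{\alpha-\eps},\qquad r^{N-1}g_k\big(m_k(r)/r\big)\approx1 .
\end{equation}
Let $M_k:=m_k(\rho_k)$ and $Y_k(r):=r^N\fint_{\partial B_r}F_k(u_k)$. By \eqref{neck2} and Lemma~\ref{L.rad},
\begin{equation}\label{YP}
Y_k(r)+P_k(r)\le Cm_k(r)\qquad\text{for }R_0\le r\le\rho_k .
\end{equation}

\medskip
\textbf{Claim 1:} \textit{For fixed $R\ge R_0$ and $0<\theta<1$, and for large $k$,}
\begin{equation}\label{claim1}
\int_{\theta\rho_k}^{\rho_k}Y_k\frac{\diff r}r\le CM_k,\qquad 0\le I_k(\theta\rho_k)-I_k(R)\le C\big(R^{\alpha+\eps-\mu}+\theta^{\alpha-\eps}\big),
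\end{equation}
\textit{where $C$ does not depend on $R$ or $\theta$.}

\medskip
On $[R_0,\rho_k]$, \eqref{neck} and \eqref{Poho} give
\[
rY_k'\le NY_k-(\alpha-\eps)r^N\fint_{\partial B_r}u_kf_k(u_k),\qquad rP_k'\ge NY_k-\beta r^N\fint_{\partial B_r}u_kf_k(u_k).
\]
As $P_k'\ge0$, it follows that $rY_k'\le-\mu Y_k+CrP_k'$. Therefore
\[
Y_k(r)\le Cr^{-\mu}+CZ_k(r),\qquad Z_k(r):=\int_{R_0}^r(s/r)^\mu P_k'(s)\diff s .
\]
By \eqref{YP}, $\int_{R_0}^{\rho_k}Z_k\,r^{-1}\diff r\le P_k(\rho_k)/\mu\le CM_k$. By \eqref{neck2}, $\rho_k^{-\mu}=o(M_k)$. This proves the first estimate. For the second, we use $0\le rI_k'\le p^*Y_k/m_k$ and obtain
\[
I_k(\theta\rho_k)-I_k(R)\le C\int_R^\infty r^{\alpha+\eps-\mu}\frac{\diff r}r+\frac{CM_k}{m_k(\theta\rho_k)}.
\]
Now \eqref{neck2} gives Claim 1.

\medskip
We rescale once more. Let $w_k(x):=u_k(\rho_kx)/M_k$, and take $\Lambda=M_k\rho_k^{-N}$ in \eqref{rescale}. Denote the new data by $\hat g_k$ and $\hat f_k$. This choice of $\Lambda$ preserves fluxes, and $\hat g_k(1)\approx1$ by \eqref{neck2}. So $\hat g_k\to\hat g$ locally uniformly.

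Let $B^\circ:=B_1\setminus\{0\}$. By \eqref{YP}, the functions $\hat f_k(w_k)$ are locally bounded in $B^\circ$, uniformly in $k$. Hence, locally in $B^\circ$,
\[
w_k\to w\text{ in }C^1,\qquad\hat F_k(w_k)\to\phi\text{ uniformly},\qquad\hat f_k(w_k)\overset*\rightharpoonup h\text{ in }L^\infty .
\]
Thus $-\dv\hat A(\nabla w)=h$ in $B^\circ$. Let $\hat I$ and $\hat P$ be the limits of the fluxes and the Pohozaev functions of $w_k$. By Claim 1 and $(\calbf F)$,
\begin{equation}\label{wdata}
0\le wh\le p^*\phi\in L^1(B_1),\qquad\hat I(0^+)=I_0,\qquad\hat P\ge0 .
\end{equation}

In \eqref{lower} let $I$ increase to $I_0$ slowly enough as $k\to\infty$. We obtain radial solutions $\Gamma_k$ of $\dv\hat A_k(\nabla\Gamma_k)=0$ in $\RN\setminus\{0\}$ such that $w_k\ge\Gamma_k$ outside balls that shrink to the origin. Put
\[
\sigma(r):=\hat g^{-1}(I_0r^{1-N}),\qquad\Gamma(r):=\int_r^\infty\sigma(s)\diff s .
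\]
By Fatou's lemma $\Gamma$ is finite, and $\Gamma_k\to\Gamma+\bar c$ in $C^1_\loc(\RN\setminus\{0\})$ for a constant $\bar c\ge0$. In particular $w\ge\Gamma+\bar c$. Since $\Gamma\ge cr\sigma$, \eqref{neck} and \eqref{neck2} show that in $B^\circ$, with $r=|x|$,
\begin{equation}\label{comparable}
w\approx\Gamma\approx r\sigma\approx r|\nabla w|,\qquad\partial_\nu w<0,\qquad\Gamma(0^+)=\infty .
\end{equation}

\medskip
\textbf{Claim 2:} \textit{$\hat g$ is a multiple of $t^{p-1}$ on $(0,\infty)$, $\Gamma$ is a multiple of $r^{-\alpha}$, $\bar c=0$, and $w=\Gamma$ in $B^\circ$.}

\medskip
Let $v:=w-\Gamma\ge0$, $V:=\hat A(\nabla w)-\hat A(\nabla\Gamma)$ and $\varpi:=\hat g(\sigma)/\sigma\approx r^{2-N}/\Gamma$. The ellipticity bounds in $(\calbf G)$ pass to the limit. Together with \eqref{comparable}, they give
\begin{equation}\label{linear}
-\dv V=h\ge0,\qquad V\cdot\nabla v\ge c\varpi|\nabla v|^2,\qquad|V|\le C\varpi|\nabla v|\qquad\text{in }B^\circ .
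\end{equation}

Let $\zeta$ be a cut-off function that vanishes on $B_r$, equals $1$ outside $B_{2r}$, and satisfies $|\nabla\zeta|\le2/r$. Then $\int\varpi|\nabla\zeta|^2\le C/\Gamma(r)$, which tends to $0$ with $r$. Let $\eta\in C_c^\infty(B_1)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Test \eqref{linear} with $(t-v)_+\eta\zeta^2$, where $t>0$. The term containing $\nabla\zeta$ is at most
\[
\frac12\int_{\{v<t\}}\eta\zeta^2\,V\cdot\nabla v+\frac{Ct^2}{\Gamma(r)} .
\]
Letting $r\to0$, we obtain
\[
\frac12\int_{\{v<t\}}\eta\,V\cdot\nabla v\le\int(t-v)_+(V\cdot\nabla\eta-h\eta)=\int\min\{v,t\}(h\eta-V\cdot\nabla\eta).
\]
The equality uses $\int V\cdot\nabla\eta=\int h\eta$, which holds because $w$ and $\Gamma$ have the same flux at the origin. By \eqref{wdata} the last integral is bounded independently of $t$. Hence
\begin{equation}\label{finite}
\int_{B_{1/2}}\varpi|\nabla v|^2\diff x<\infty .
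\end{equation}
Let $\delta:=\min_{\partial B_{1/2}}v$. The same computation in $B_{1/2}$, with the test function $(\delta-v)_+\zeta^2$, shows that $v\ge\delta$ in $B_{1/2}\setminus\{0\}$.

By \eqref{wdata} and \eqref{finite}, there is a sequence of radii $r\to0$ along which
\[
r^N\fint_{\partial B_r}\big(\varpi|\nabla v|^2+\phi\big)\to0 .
\]
On $\partial B_r$ put $\tilde\sigma:=-\partial_\nu w>0$ and $j:=-\hat A(\nabla w)\cdot\nu>0$. By convexity,
\[
\tilde\sigma j-\hat G(|\nabla w|)\le\tilde\sigma j-\hat G(\tilde\sigma)\le\sigma j-\hat G(\sigma)+(\tilde\sigma-\sigma)(j-\hat g(\sigma)),
\]
and the last product is at most $C\varpi|\nabla v|^2$. Also $r^{N-1}\fint_{\partial B_r}wj\ge(\Gamma(r)+\delta)I_0$. Thus, along the sequence,
\[
0\le\hat P(r)\le P_\Gamma(r)-\beta\delta I_0+r\sigma(r)\big(\hat I(r)-I_0\big)+o(1),
\]
where $P_\Gamma:=I_0r\sigma-r^N\hat G(\sigma)-\beta I_0\Gamma$. By \eqref{comparable} and \eqref{wdata},
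\[
r\sigma(r)\big(\hat I(r)-I_0\big)\le C\Gamma(r)\int_{B_r}h\le C\int_{B_r}wh\to0 .
\]
So $P_\Gamma(0^+)\ge\beta\delta I_0$. On the other hand,
\[
P_\Gamma'=\frac Np\,r^{N-1}\big(\sigma\hat g(\sigma)-p\hat G(\sigma)\big)\ge0,\qquad P_\Gamma(r)\le I_0r\sigma\le C\Gamma(r)\to0\quad\text{as }r\to\infty .
\]
It follows that $\delta=0$ and $P_\Gamma\equiv0$. Since $\sigma$ takes every positive value, $\hat g$ is a multiple of $t^{p-1}$, and $\Gamma$ is a multiple of $r^{-\alpha}$. By \eqref{linear}, $v$ is a nonnegative supersolution of a locally uniformly elliptic linear equation in $B^\circ$. It vanishes at a point of $\partial B_{1/2}$, so $v\equiv0$ by the strong minimum principle. Then $\bar c=0$, and Claim 2 is proved.

\medskip
\textbf{Claim 3:} \textit{There is no sequence of $1$-peaks $z_k$ of $u_k$ such that}
\[
u_k(z_k)\le K,\qquad l_k:=\lambda_k(u_k(z_k))=o(\rho_k),\qquad z_k/\rho_k\to z\ne0 .
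\]

Suppose that there is one. We have $l_k\ge K^{-1/\beta}$. If $C'$ is a large enough constant, \eqref{lower} and Lemma~\ref{L.scale}(ii) give
\[
\Gamma_{k,I_0/2}(C'l_k)\le m_k(C'l_k)\le u_k(z_k).
\]
A change of variables shows that $\Gamma_{k,\theta^{N-1}I}(\theta r)=\theta\,\Gamma_{k,I}(r)$. Take $\theta:=\min\{1/2,c_*/C'\}$ and $I_*:=\theta^{N-1}I_0/2$. Then $\Gamma_{k,I_*}(c_*l_k)\le u_k(z_k)/2$. By Lemma~\ref{L.peak}(ii) and the comparison principle,
\[
u_k(x)\ge\Gamma_{k,I_*}\big(\max\{|x-z_k|,c_*l_k\}\big)\qquad\text{in }\RN .
\]
In view of Claim 2, this yields $\liminf_k\min_{\overline B_s(z)}w_k\ge cs^{-\alpha}$ for every $s>0$. Fix $s<|z|/4$ so small that $w_k\ge\Gamma_k+1$ on $\overline B_s(z)$ for large $k$.

Let $\mathcal O:=\{R^{-1}<|x|<R\}\setminus\overline B_s(z)$, with $R>1$ so large that the annulus contains $\overline B_{2s}(z)$. Choose $\varphi\in C_c^\infty(B_{2s}(z))$ with $\varphi=1$ on $B_s(z)$. Let $H_k$ minimize $\int_{\mathcal O}\hat G_k(|\nabla H|)$ with boundary values $\Gamma_k+\varphi$. By comparison,
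\[
\Gamma_k\le H_k\le\min\{w_k,\Gamma_k+1\}\qquad\text{in }\mathcal O .
\]
The functions $H_k$ converge weakly in $W^{1,p}(\mathcal O)$, and in $C^1_\loc(\mathcal O)$, to a $p$-harmonic function $H$ with boundary values $\Gamma+\varphi$. By Claim 2, $H=\Gamma$ in $\mathcal O\cap B_1$. Since $\nabla\Gamma$ does not vanish, the continuation argument in Step 2 of Lemma~\ref{L.zero} gives $H=\Gamma$ in all of $\mathcal O$. This contradicts the boundary values on $\partial B_s(z)$, and proves Claim 3.

\medskip
We can now finish. If $\rho_k=d_k/20$ along a subsequence, the points $y_k$ violate Claim 3, by \eqref{config}. So $\rho_k<d_k/20$ for large $k$. Next,
\[
\lambda_k(u_k(x))\ge c\rho_k\qquad\text{for }\rho_k/2\le|x|\le2\rho_k .
\]
Otherwise Lemma~\ref{L.peak}(i) would produce $1$-peaks in $B_{3\rho_k}\subset B_{d_k/5}$ that violate Claim 3. By $(\calbf F)$ and Lemma~\ref{L.scale}(i), it follows that $f_k(u_k)\le Cg_k(u_k/\rho_k)/\rho_k$ on this annulus.

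Parts (ii) and (iii) of Proposition~\ref{P.reg} now show that $w_k$ converges in $C^1$ in a neighbourhood of $\partial B_1$. By Claim 2, the limit is a multiple of $|x|^{-\alpha}$ inside $B_1$, and its flux is $I_0$. So for large $k$ both inequalities in \eqref{neck} are strict on $|x|=\rho_k$. This contradicts the maximality of $\rho_k$.
\end{proof}

From now on $L$ is the number given by Proposition~\ref{P.two}, and $C_2:=4C_1L$.

\begin{lemma}\label{L.two}
If $u(x_1)\ge t$, $u(x_2)\ge t$ and $d:=|x_1-x_2|\ge C_2\lambda(t)$, then $D(B_{5d}(x_1))\ge\E(t)/L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L.peak}(i), within distance $d/4$ of each of $x_1$ and $x_2$ there is an $L$-peak of height at least $t$. Label these peaks $b$ and $y$ so that $u(y)\le u(b)$. Then $L\lambda(u(y))\le|b-y|\le3d/2$.

Suppose that $u(x)>Ku(b)$ for some $x\in B_{|b-y|/4}(b)$. Then there is an $L$-peak $b'$ with $u(b')>Ku(b)$ and
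\[
|b'-x|\le C_1LK^{-\gamma}\lambda(u(b))\le|b-y|/4 .
\]
Since $b$ is an $L$-peak and $K\ge2$, we have $L\lambda(u(b))\le|b'-b|\le|b-y|/2$. Replace the pair $(b,y)$ by $(b',b)$, and repeat.

All the points stay within distance $3d/2$ of the original $b$, and the heights at least double at each step. So the process stops, at a pair to which Proposition~\ref{P.two} applies. The ball that it provides has radius at most $3d/2$ and lies in $B_{5d}(x_1)$. As $\E$ is nondecreasing, the lemma follows.
\end{proof}

\begin{lemma}\label{L.finite}
$D(\RN)\le C\E_0$, where $\E_0:=\lim_{t\to0}\E(t)$.
\end{lemma}

\begin{proof}
We first show that for each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{absorb}
D(B_R(x_0))\le\eps D(B_{66R}(x_0))+C_\eps\E(t_R)\qquad\text{for all }x_0\text{ and }R .
\end{equation}
Take $x_0=0$. Of the two annuli $\{R\le|x|\le2R\}$ and $\{3R\le|x|\le6R\}$, choose the one on which $u$ has the smaller maximum, and call that maximum $T$. We apply Lemma~\ref{L.chord} to this annulus, with $\tau=1$.

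Let $t=2^jt_R\le T$, where the integer $j\ge1$ is so large that $C_2\lambda(t)\le R$. The set $E_t:=\{u\ge t\}\cap\overline B_{6R}$ meets both annuli. So it has a maximal $C_2\lambda(t)$-separated subset $\{x_1,\dots,x_n\}$ with $n\ge2$. Let $d_i\in[C_2\lambda(t),12R]$ be the distance from $x_i$ to the nearest other point of this subset. By Lemma~\ref{L.two},
\[
D(B_{5d_i}(x_i))\ge\E(t)/L\qquad\text{for each }i .
\]
These balls lie in $B_{66R}$. Those for which $d_i$ belongs to a given dyadic interval have bounded overlap. Since $\lambda(t)\ge2^{-j/\beta}R$, at most $Cj$ dyadic intervals occur. Therefore
\[
n\,\E(t)\le Cj\,D(B_{66R}).
\]

The balls $B_{C_2\lambda(t)}(x_i)$ cover $E_t$. By Lemma~\ref{L.scale}, on each of them
\[
F(2t)\lambda(t)^N+\int_{B_{C_2\lambda(t)}(x_i)\cap\{u\le2t\}}\Big[G(|\nabla u|)+\frac u{\lambda(t)}g(|\nabla u|)\Big]\diff x\le C\E(t).
\]
Both $\omega(t)$ and $\lambda(t)/R$ are at most $2^{-\gamma j}$. So the levels between $t$ and $2t$ contribute at most $Cj2^{-\gamma j}D(B_{66R})$ to \eqref{chord}. Choose $j_0$ so large that the sum of these bounds over $j\ge j_0$ is at most $\eps D(B_{66R})$. By \eqref{crude} and $F(t_R)\le G(t_R/R)$, the levels below $2^{j_0}t_R$ contribute at most $C_\eps\E(t_R)$. This proves \eqref{absorb}.

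We remove the first term on the right by Simon's covering argument \cite{Simon}. With $k_0$ as in Lemma~\ref{L.scale}(iii), let
\[
\Theta:=\sup\big\{(r/R)^{k_0}D(B_r(x)):\ B_{2r}(x)\subset B_{2R}\big\}<\infty .
\]
Cover such a ball $B_r(x)$ by $C(N)$ balls $B_{r/132}(x')$ with $x'\in B_r(x)$. The balls $B_{r/2}(x')$ are admissible in the definition of $\Theta$. Hence \eqref{absorb} and Lemma~\ref{L.scale}(iii) give $\Theta\le C\eps\Theta+CC_\eps\E(t_R)$. Taking $\eps$ small, we get $D(B_R)\le C\E(t_R)$. It remains to let $R\to\infty$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{T.main}}]
We show that $D=0$. If $\E_0=0$, this is Lemma~\ref{L.finite}. Assume that $\E_0>0$. Let $u_k$ be normalized rescalings, centred at the origin, at levels tending to $0$. Since $D$ is finite,
\begin{equation}\label{tail}
D_k(B_1)\to D(\RN)/\E_0,\qquad D_k(\RN\setminus B_\theta)\to0\quad\text{for each }\theta>0 .
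\end{equation}
For large $k$ and $0<t\le1$, we have $\lambda_k(t)\ge1$ and $1/2\le\E_k(t)\le\lambda_k(t)^{N-p}t^p$. Consequently
\begin{equation}\label{small}
G_k(t)\le t^p,\qquad F_k(t)\le\big(t/\lambda_k(t)\big)^p\le Ct^{p^*}\qquad\text{for }0<t\le1 .
\end{equation}

Pass to a subsequence along which $\sup_Bu_k$ has a limit in $[0,\infty]$ for every ball $B$ with rational centre and radius. Let $\Sigma$ consist of the origin and of those points $x$ for which this limit is infinite for all such balls containing $x$. The set $\Sigma$ is closed, and the $u_k$ are locally uniformly bounded outside it. Each $x\in\Sigma\setminus\{0\}$ is a limit of points $x_k$ with $u_k(x_k)\to\infty$.

Suppose that $x,x'\in\Sigma$ and $0<|x-x'|<|x|/10$. Lemma~\ref{L.two}, applied to $u_k$ at a large fixed level, would give $D_k(B_{3|x|/4}(x))\ge1/L$ for large $k$. This is excluded by \eqref{tail}. Hence each annulus $\{r\le|x|\le2r\}$ contains at most $C(N)$ points of $\Sigma$. In particular $\Sigma$ is countable. Also, there is $\tau=\tau(N)>0$ such that each of these annuli contains an annulus $\{\rho\le|x|\le(1+\tau)\rho\}$ that misses $\Sigma$.

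Apply Lemma~\ref{L.zero}(i), and let $0<\eps<1$. We find $\rho\ge1$ such that
\[
u_k\le\eps\rho^{-\beta}\quad\text{on }\{\rho\le|x|\le(1+\tau)\rho\}\qquad\text{for large }k .
\]
By Lemma~\ref{L.chord} and \eqref{small},
\[
D_k(B_\rho)\le C\rho^N\big(G_k(\eps\rho^{-\beta-1})+F_k(\eps\rho^{-\beta})\big)\le C\eps^p ,
\]
where $C$ does not depend on $\eps$. By \eqref{tail}, $D(\RN)=0$.

Lemma~\ref{L.zero}(ii), applied to a constant sequence, now shows that $u$ is a $p$-bubble. Finally $\Pi\equiv0$, so $tg(t)=pG(t)$ on the range of $|\nabla u|$ and $tf(t)=p^*F(t)$ on the range of $u$. Integrating these two equations gives the asserted form of $g$ and $f$.
\end{proof}

\section{Existence and concentration for double phase equations}\label{Appl}

\subsection{Statements of the results}

We begin with constant exponents.

\begin{theorem}\label{T.exist}
Let $1<p<N$, $q>p$ and $a>0$.
\begin{enumerate}
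\item[(i)] For $r>0$, the equation $-\Delta_pu-a\Delta_qu=u^{r-1}$ has a positive solution in $\RN$ if and only if $r>p^*$.
\item[(ii)] If $q<N$ and $a$ is small, then $-\Delta_pu-a\Delta_qu=u^{p^*-1}+u^{q^*-1}$ has a positive radial solution in $\RN$ with $u(x)\approx|x|^{-\beta}$ for large $|x|$.
\end{enumerate}
\end{theorem}

The solution in (ii) has infinite energy. So Theorem~\ref{T.main} does not extend to the sum of the two critical powers.

We turn to variable exponents. In an open set $\Omega\subset\RN$, consider
\begin{equation}\label{var.eq}
-\dv\mathcal A(x,\nabla u)=B(x,u)+h(x,u),\qquad B(x,t):=c_1t^{r(x)-1}+c_2a(x)^{\frac{s(x)}{q(x)}}t^{s(x)-1},
\end{equation}
where $\mathcal A$ is given by \eqref{oper}, and $c_1>0$, $c_2\ge0$ are constants. We assume:
\begin{enumerate}
\item[$(\calbf C)$] The functions $a,p,q,r,s$ are locally Lipschitz, with $a\ge0$, $1<p<q<N$, $q<r\le p^*$ and $q<s\le q^*$. At every zero of $a$,
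\[
\max\Big\{\frac qp-1,\ \frac1q-\frac1s\Big\}<\frac1p-\frac1r ,
\]
where the second entry is omitted if $c_2=0$.
\item[$(\calbf H)$] $h$ is a Carath\'eodory function, and for each $\eps>0$ there is $C_\eps$ such that $|h(x,t)|\le\eps B(x,t)+C_\eps$ for $x\in\Omega$ and $t\ge0$.
\end{enumerate}
For $r=p^*$, the condition at the zeros of $a$ reduces to $s<q^*$ and $q/p<1+1/N$. The second inequality is the gap condition of \cite{HH}. The Schr\"odinger term of \cite{HH} can be included in $h$ when the potential is bounded.

Let $\mathcal H(x,t):=t^{p(x)}+a(x)t^{q(x)}$. A solution of \eqref{var.eq} is a nonnegative continuous function $u\in W^{1,1}_\loc(\Omega)$ with $\mathcal H(\cdot,|\nabla u|)\in L^1_\loc(\Omega)$ that satisfies the equation weakly. The test functions are the bounded, compactly supported functions of finite $\mathcal H$-energy.

\begin{theorem}\label{T.conc}
Let $(\calbf C)$ and $(\calbf H)$ hold. Let $u_k$ be solutions of \eqref{var.eq}, and suppose that $u_k(x_k)\to\infty$ for points $x_k\to x_0\in\Omega$. Then one of the following holds:
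\begin{enumerate}
\item[(i)] $a(x_0)=0$ and $r(x_0)=p^*(x_0)$;
\item[(ii)] $a(x_0)>0$, $c_2>0$ and $s(x_0)=q^*(x_0)$.
\end{enumerate}
Moreover, there are $y_k\to x_0$ and $\delta_k\to0$ with $u_k(y_k)\ge u_k(x_k)$ such that, along a subsequence, $u_k(y_k+\delta_k\,\cdot)/u_k(y_k)$ converges in $W^{1,1}_\loc(\RN)$. The limit is a $p(x_0)$-bubble in case {\rm(i)} and a $q(x_0)$-bubble in case {\rm(ii)}.
\end{theorem}

In particular, on a compact set that contains no point of type (i) or (ii), all solutions of \eqref{var.eq} are bounded by one constant.

\subsection{Proofs of Theorems~\ref{T.exist} and \ref{T.conc}}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{T.exist}}]
The function $g(t)=t^{p-1}+at^{q-1}$ satisfies $(\calbf G)$, and it is not a multiple of $t^{p-1}$ near $0$. So Theorem~\ref{T.main} gives the nonexistence for $r\le p^*$.

For existence we use a radial solution $u(\varrho)$ with prescribed $u(0)>0$ and $u'(0)=0$. It is obtained from the integrated form of the equation by Schauder's theorem. It decreases, and it can be continued as long as it is positive. The energy $|u'|g(|u'|)-G(|u'|)+F(u)$ does not increase, so $|u'|^p\le CF(u(0))$. For a radial solution,
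\begin{equation}\label{Prad}
P(\varrho)=\varrho^N\big[|u'|g(|u'|)-G(|u'|)+F(u)\big]-\beta\varrho^{N-1}u\,g(|u'|).
\end{equation}

Let $r>p^*$, and choose $\tilde p\in(p,N)$ with $\tilde p^*<r$. If $u(0)$ is small, then $tg(t)\le\tilde pG(t)$ on the range of $|u'|$. Identity \eqref{Poho} remains valid with $\tilde p$ in place of $p$, and its integrand is then negative. At a first zero of $u$, however, \eqref{Prad} would be nonnegative. So $u$ stays positive, and (i) is proved.

For (ii), take $u(0)=1$ and $a\le1$. The constants below do not depend on $a$. We have $|u'|\le C$ and
\[
P'(\varrho)=\Big(\frac Np-\frac Nq\Big)\varrho^{N-1}\big(a|u'|^q-u^{q^*}\big).
\]
So there are $\varrho_0,c'>0$ such that, for small $a$, $u\ge1/2$ on $[0,\varrho_0]$ and $P(\varrho_0)\le-2c'$. As long as $P<0$ beyond $\varrho_0$, formula \eqref{Prad} gives $\varrho|u'|\le\alpha u$ and $u^{p^*}\le C(u/\varrho)^p$. Hence $|u'|\le C\varrho^{-N/p}$, and $P\le-2c'+Ca$ because $q>p$. For small $a$ we conclude that $P\le-c'$ beyond $\varrho_0$. Therefore $u$ never vanishes, and $u\le C\varrho^{-\beta}$. Finally $c'\le\beta\varrho^{N-1}u\,g(|u'|)\le C\varrho^{N-p}u^p$, which is the lower bound.
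\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{T.conc}}]
Fix $0<\eps_0<r(x_0)/q(x_0)-1$. The doubling procedure of Lemma~\ref{L.peak}, with $t^{-\eps_0}$ in place of $L\lambda(t)$, gives points $y_k\to x_0$ such that
\[
M_k:=u_k(y_k)\ge u_k(x_k),\qquad u_k\le2M_k\quad\text{in }B_{M_k^{-\eps_0}}(y_k).
\]
Let $E_k:=M_kB(y_k,M_k)$. Define $\tau_k$ by $\mathcal H(y_k,\tau_k)=E_k$, and put $\delta_k:=M_k/\tau_k$. Until the end of Claim 1, exponents written without an argument are evaluated at $y_k$. We have
\begin{equation}\label{sizes}
M_k\le CE_k^{1/r},\qquad cE_k^{1/q}\le\tau_k\le E_k^{1/p}.
\end{equation}
Hence $\delta_k=o(M_k^{-\eps_0})$ and $\delta_k\log E_k\to0$.

Write $X=y_k+\delta_kx$ and $w_k(x):=u_k(X)/M_k$. On any fixed ball and for large $k$, we have $0\le w_k\le2$, $w_k(0)=1$ and
\begin{equation}\label{blow}
-\dv\mathcal A_k(x,\nabla w_k)=\nu_{1,k}w_k^{r(X)-1}+\nu_{2,k}w_k^{s(X)-1}+o(1).
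\end{equation}
The remainder tends to $0$ uniformly by $(\calbf H)$, once the coefficients are known to be bounded. Here $\mathcal A_k(x,\xi)=\mu_{1,k}|\xi|^{p(X)-2}\xi+\mu_{2,k}|\xi|^{q(X)-2}\xi$, and
\[
\mu_{1,k}=\frac{\tau_k^{p(X)}}{E_k},\quad\mu_{2,k}=\frac{a(X)\tau_k^{q(X)}}{E_k},\quad\nu_{1,k}=\frac{c_1M_k^{r(X)}}{E_k},\quad\nu_{2,k}=c_2\Big(\frac{a(X)M_k^{q(X)}}{E_k^{q(X)/s(X)}}\Big)^{\frac{s(X)}{q(X)}}.
\]
Along a subsequence, their values at $x=0$ converge to nonnegative numbers $\mu_1,\mu_2,\nu_1,\nu_2$ with $\mu_1+\mu_2=\nu_1+\nu_2=1$.

\medskip
\textbf{Claim 1:} \textit{The four coefficients converge locally uniformly to these constants. If $\mu_1>0$, then $a(x_0)=0$ and $\nu_2=0$.}

\medskip
The exponents are Lipschitz and $\delta_k\log E_k\to0$. So in the powers of $\tau_k$, $M_k$ and $E_k$ we may freeze the exponents at $y_k$, at the cost of a factor $1+o(1)$. This settles $\mu_{1,k}$ and $\nu_{1,k}$. If $a(x_0)>0$, then $a(X)/a(y_k)\to1$ and $\mu_1=0$, and the claim follows.

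Let $a(x_0)=0$. By \eqref{sizes} and $(\calbf C)$, on bounded sets
\[
|a(X)-a(y_k)|\frac{\tau_k^q}{E_k}\le C\frac{M_k\tau_k^{q-1}}{E_k}\le CE_k^{(\frac qp-1)-(\frac1p-\frac1r)}\to0 .
\]
Thus $\mu_{2,k}\to\mu_2$. It remains to treat $\nu_{2,k}$ when $c_2>0$. If $\mu_2>0$, then again $a(X)/a(y_k)\to1$, so $\nu_{2,k}\to\nu_2$. If $\mu_1>0$, then $\delta_k\le CE_k^{1/r-1/p}$, and $(\calbf C)$ gives
\[
\frac{a(X)M_k^q}{E_k^{q/s}}=\frac{a(X)\tau_k^q}{E_k}\Big(\delta_kE_k^{\frac1q-\frac1s}\Big)^q\to0 .
\]
This proves Claim 1.

\medskip
\textbf{Claim 2:} \textit{Along a subsequence, $w_k$ converges in $W^{1,1}_\loc(\RN)$ to a positive solution $w$ of}
\begin{equation}\label{frozen}
-\mu_1\Delta_pw-\mu_2\Delta_qw=\nu_1w^{r-1}+\nu_2w^{s-1}\quad\text{in }\RN,
\end{equation}
\textit{where the exponents are now evaluated at $x_0$.}

\medskip
Test \eqref{blow} with $(w_k-l)_+\zeta^N$, where $l\ge0$ and $\zeta$ is a cut-off function supported in a fixed ball. Since $w_k$ and the right-hand side are bounded,
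\begin{equation}\label{cacc}
\int_{\{w_k>l\}}\zeta^N\mathcal A_k(x,\nabla w_k)\cdot\nabla w_k\diff x\le C\big(1+\|\nabla\zeta\|_\infty^N\big)\,|\{w_k>l\}\cap\spp\zeta| .
\end{equation}
Also $|\xi|^{p_0}\le C(1+\mathcal A_k(x,\xi)\cdot\xi)$ for some $p_0>1$. So $w_k\to w$ weakly in $W^{1,p_0}_\loc$ and almost everywhere. By lower semicontinuity, $\mu_1|\nabla w|^p+\mu_2|\nabla w|^q$ is locally integrable.

Let $e_j$ be the measure of $\{w_k>\frac12-2^{-j-2}\}\cap B_{1/2+2^{-j-1}}$. By \eqref{cacc} and the Sobolev inequality in $W^{1,1}$, we have $e_{j+1}\le C^{j+1}e_j^{N/(N-1)}$. If $e_0$ were small, this would give $w_k\le1/2$ in $B_{1/2}$, contrary to $w_k(0)=1$. Hence $|\{w_k>1/4\}\cap B_1|\ge c$, and $w\not\equiv0$.

For the gradients we use the truncation argument of \cite{BM}. Let $\phi$ be a mollification of $w$, and let $\mathcal A_\infty$ be the limit of $\mathcal A_k$. Test \eqref{blow} with $\zeta$ times the truncation of $w_k-\phi$ at the heights $\pm\eps$. This gives
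\begin{multline*}
\limsup_{k\to\infty}\int_{\{|w_k-\phi|<\eps\}}\zeta\big(\mathcal A_k(x,\nabla w_k)-\mathcal A_k(x,\nabla\phi)\big)\cdot\nabla(w_k-\phi)\diff x\\
\le C\eps+\int\zeta\,|\mathcal A_\infty(\nabla\phi)|\,|\nabla(w-\phi)|\diff x .
\end{multline*}
Let first $\phi\to w$ and then $\eps\to0$. By strict monotonicity, $\nabla w_k\to\nabla w$ locally in measure. By \eqref{cacc}, the fields $\nabla w_k$ and $\mathcal A_k(x,\nabla w_k)$ are locally equi-integrable. So the convergence holds in $W^{1,1}_\loc$, and \eqref{frozen} follows. By Proposition~\ref{P.reg}, $w$ is positive and of class $C^1$. This proves Claim 2.

\medskip
Suppose that $\mu_1>0$. Then $a(x_0)=0$ and $\nu_2=0$. Theorem~\ref{T.main} shows that $\mu_2=0$, that $r=p^*$, and that $w$ is a $p$-bubble. This is case (i).

Suppose that $\mu_1=0$. Since $r<q^*$ and $s\le q^*$, Theorem~\ref{T.main} applies with $q$ in place of $p$. It shows that $\nu_1=0$, that $s=q^*$, and that $w$ is a $q$-bubble. In particular $c_2>0$. Finally, $\frac1q-\frac1s=\frac1N\ge\frac1p-\frac1r$, so $(\calbf C)$ forces $a(x_0)>0$. This is case (ii).
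\end{proof}

\end{document}
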